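\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Span{{\operatorname{Span}}}

\begin{document}

\title[Amenable modules and extremal factors]{Amenable modules, minimal subshifts and extremal factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bell and Greenfeld that every module over the monomial algebra of a minimal subshift is exhaustively amenable. The combinatorial part is reduced to locating a lexicographically least factor inside a lexicographically greatest one, and the algebraic part to a single dimension count. The same count shows that the companion theorem on convolution algebras holds for every subshift.
\end{abstract}

\maketitle

\section{Introduction}

Amenability of algebras and their modules is a linear form of F{\o}lner's condition for groups. Its basic theory can be found in the works of Elek \cite{Elek}, Bartholdi \cite{Bar1,BarBook} and Ara--Li--Lled\'o--Wu \cite{ALLW}.

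Let $A$ be an algebra over a field $K$ and let $M$ be a right $A$-module. Given a finite-dimensional subspace $V\leq A$ and $\varepsilon>0$, a finite-dimensional subspace $L\leq M$ is called \emph{$(V,\varepsilon)$-invariant} if
\begin{equation}\label{eq:folner}
\dim_K LV<(1+\varepsilon)\dim_K L.
\end{equation}
The module $M$ is \emph{exhaustively amenable} if, for all such $V$ and $\varepsilon$, every finite-dimensional subspace $W\leq M$ lies in a $(V,\varepsilon)$-invariant one. For left modules one replaces $LV$ by $VL$.

The finite factors of a subshift $X$ form a basis of a monomial algebra $A_X$ (see \S\ref{sec:subshift}). Our purpose is to give a simpler proof of the following result of Bell and Greenfeld \cite[Theorem~1.1]{BG}.

\begin{thm}\label{main}
Let $K$ be any field and let $X$ be a minimal subshift. Then all left modules and all right modules over $A_X$ are exhaustively amenable.
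\end{thm}

When $X$ has positive entropy, $A_X$ grows exponentially. This is how Bell and Greenfeld answered Bartholdi's question \cite{Bar2} on extending a conjecture of Vershik from groups to augmented algebras.

The proof in \cite{BG} has two parts. The first shows that, for each $D$, some factor $u$ has only one right prolongation of length $D$ \cite[Lemma~4.1]{BG}. This is done by recoding an infinite word into blocks of length $D$, proving that the $D$ recoded words are uniformly recurrent, and minimizing the set of residues modulo $D$ at which a factor occurs. The statement is in fact contained in an earlier lemma of Hochman \cite[Lemma~4.2]{Hochman}; see also \cite{KST} for a related property of general minimal maps. The shortest earlier argument we know, which we recall from Hochman's paper, is an induction on $D$ that forces one more letter at each step by means of a word of maximal length. The second part of the proof in \cite{BG} examines the vectors of a module obtained by following the forced prolongation. If they are independent they give a F{\o}lner subspace; if they are always dependent, the dependences are used to rewrite the action of long monomials through shorter ones.

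We keep Bell and Greenfeld's idea of placing F{\o}lner subspaces along a forced prolongation, and we simplify both parts. First, the word $u$ can be written down at once: \emph{it is the word that precedes the least factor of length $D$ inside a sufficiently long greatest factor}. The greatest prolongation of $u$ is then also its least, so there is only one. No recoding and no induction on $D$ are needed. Lexicographically extremal factors are a standard tool (see, for instance, \cite[\S4]{AG}), but we have not seen this use of them. Second, we choose a vector that ends in $u$ and generates an infinite-dimensional submodule. Linear independence is then automatic, so nothing has to be rewritten, and we obtain directly a $(V,\varepsilon)$-invariant subspace containing $W$.

The second step also applies to the convolution algebra $K[\mathfrak{G}_X]$ of the shift action. It yields both assertions of \cite[Theorem~1.2]{BG}, with no hypothesis on $X$.

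\begin{thm}\label{convo}
For every subshift $X$, all left modules and all right modules over $K[\mathfrak{G}_X]$ are exhaustively amenable.
\end{thm}

Notation and two standard facts are collected in \S\ref{sec:subshift}. Theorem \ref{main} is proved in \S\ref{sec:amen}, and Theorem \ref{convo} in \S\ref{sec:convo}. Neither proof relies on any of the results cited above.

\textit{Conventions and terminology}. Algebras are associative and unital. Modules are unital, and in Theorems \ref{main} and \ref{convo} they are understood to be non-zero. This is implicit in \cite{BG}, since the strict inequality \eqref{eq:folner} excludes $L=0$.

\section{Subshifts and their monomial algebras}\label{sec:subshift}

Let $\Sigma$ be a finite alphabet and let $T$ be the shift on $\Sigma^{\mathbb{Z}}$. A \emph{subshift} is a non-empty closed set $X\subseteq\Sigma^{\mathbb{Z}}$ with $T(X)=X$. It is \emph{minimal} if it contains no other subshift. A \emph{factor} of $X$ is a finite word, possibly empty, that occurs in a point of $X$. We write $|w|$ for the length of a word $w$.

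We need two properties of a minimal subshift $X$.
\begin{enumerate}
\item[(P)] Every factor is a prefix of a factor of any prescribed greater length.
\item[(U)] For every factor $w$ there is an integer $N(w)$ such that $w$ occurs in all factors of length $N(w)$.
\end{enumerate}
Property (P) holds because the points of $X$ are infinite words. For (U), the points of $X$ that avoid $w$ form a proper closed invariant subset, which must be empty. By compactness there is an $m$ such that each point of $X$ contains $w$ within the positions $-m,\dots,m$. By shift-invariance, $N(w)=2m+1$ works.

The \emph{monomial algebra} $A=A_X$ has the factors of $X$ as a $K$-basis. The product of two factors is their concatenation if this is a factor, and is $0$ otherwise. We write $A_{\leq n}$ for the span of the factors of length at most $n$.

\section{Amenability over minimal subshifts}\label{sec:amen}

In this section we prove Theorem \ref{main}. Fix a minimal subshift $X$ and put $A=A_X$. We begin with the combinatorial step.

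\begin{lem}\label{lex}
For every $D\geq 1$ there is a factor $u$ with $\dim_K uA_{\leq D}=D+1$.
\end{lem}

\begin{proof}
Order $\Sigma$, and compare words of equal length lexicographically. Let $v$ be the least factor of length $D$, and let $z$ be the greatest factor of length $N(v)$. By (U) we can write $z=uvt$.

Let $uv'$ be a factor with $|v'|=D$, and use (P) to prolong it to a factor $uv't'$ of length $|z|$. Then $uv't'\leq uvt$, so $v'\leq v$. As $v'$ is itself a factor, $v'=v$. By (P) again, the words $s$ with $|s|\leq D$ and $us\neq 0$ are exactly the $D+1$ prefixes of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Reading $X$ backwards gives a minimal subshift whose monomial algebra is $A^{\mathrm{op}}$, so it is enough to treat a right module $M$. Let $V\leq A$ and $W\leq M$ be finite-dimensional and let $\varepsilon>0$. Enlarging $W$, we may assume that $W\neq0$. If $WA$ is finite-dimensional, take $L=WA$. Otherwise, fix $\xi\in W$ such that $\xi A$ is infinite-dimensional.

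Choose $R\geq 0$ with $V\subseteq A_{\leq R}$, and then $n\geq 1$ with $\varepsilon n>R+\dim_K WV$. Let $u$ be given by Lemma \ref{lex} for $D=n+R$. Every factor longer than $N=N(u)$ contains $u$ within its first $N$ letters, so
$$ \xi A=\xi A_{\leq N}+\sum_{|p|\leq N}\xi puA, $$
where $p$ runs over the finitely many factors of length at most $N$. Since $\xi A_{\leq N}$ is finite-dimensional, some $\eta=\xi pu$ generates an infinite-dimensional submodule. Put
$$ L=W+\eta A_{\leq n}. $$

The chain $0\neq\eta A_{\leq 0}\subseteq\eta A_{\leq 1}\subseteq\cdots$ is strictly increasing. Indeed, if $\eta A_{\leq i}=\eta A_{\leq i+1}$, then this finite-dimensional space is stable under every letter and so equals $\eta A$. Hence $\dim_K L\geq n+1$. On the other hand, $LV\subseteq WV+\xi p\cdot uA_{\leq n+R}$, and the choice of $u$ gives
$$ \dim_K LV\leq\dim_K WV+n+R+1<(1+\varepsilon)(n+1)\leq(1+\varepsilon)\dim_K L. $$
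Thus $L$ is a $(V,\varepsilon)$-invariant subspace containing $W$.
\end{proof}

\begin{rem}
Bell and Greenfeld also state Theorem \ref{main} for finitely generated monomial algebras $A$ that are \emph{projectively simple}, meaning that $A$ is infinite-dimensional and its non-zero homogeneous ideals have finite codimension. The proof above applies directly to such an algebra and to its opposite, with non-zero monomials in place of factors. Property (U) holds because $AwA$ has finite codimension and is spanned by the monomials containing $w$. For (P), take a non-zero monomial of length $N(w)+k$. It contains $w$ followed by at least $k$ letters.
\end{rem}

\section{Convolution algebras}\label{sec:convo}

Now let $X$ be an arbitrary subshift, and let $C$ be the algebra of locally constant functions $X\to K$. The convolution algebra of the groupoid $\mathfrak{G}_X$ of the shift action is the crossed product
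$$ B=K[\mathfrak{G}_X]=\bigoplus_{i\in\mathbb{Z}}CT^i,\qquad TfT^{-1}=f\circ T^{-1}\quad(f\in C). $$
For $a\in\Sigma$, let $1_a\in C$ be the indicator of the set of points with the letter $a$ at position $0$. The space $U$ spanned by $T$, $T^{-1}$ and the functions $1_a$ contains $1$ and generates $B$.

In the next proof the indicator of a cylinder plays the part of the word $u$. The resulting subspaces are analogous to the F{\o}lner subspaces of dimension $2n+1$ in the group algebra of the lamplighter group \cite[\S10.3]{BarBook}.

\begin{proof}[Proof of Theorem \ref{convo}]
The algebra $B$ has an anti-automorphism that fixes $C$ and inverts $T$, so we consider only a right module $M$. Let $V\leq B$ and $0\neq W\leq M$ be finite-dimensional and let $\varepsilon>0$. As before, we may assume that $\xi B$ is infinite-dimensional for some $\xi\in W$. Choose $R\geq 0$ with $V\subseteq U^R$, then $n\geq1$ with $\varepsilon n>2R+\dim_K WV$, and put $D=n+R$.

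Partition $X$ into cylinders according to the letters at positions $-D,\dots,D$. Their finitely many indicators sum to $1$, so for one of them, say $e$, the vector $\eta=\xi e$ generates an infinite-dimensional submodule. For $|i|\leq D$, the function $T^i1_aT^{-i}$ is constant on the support of $e$, and hence $\eta T^i1_a\in\{0,\eta T^i\}$. By induction on $k$,
$$ \eta U^k=\Span_K\{\eta T^i : |i|\leq k\}\qquad(0\leq k\leq D). $$
In particular, $\dim_K\eta U^{n+R}\leq\dim_K\eta U^n+2R$.

Put $L=W+\eta U^n$. As in \S\ref{sec:amen}, the spaces $\eta U^k$ increase strictly with $k$, so $\dim_K L\geq n+1$. Since $LV\subseteq WV+\eta U^{n+R}$, we conclude that
\[
\dim_K LV\leq\dim_K WV+\dim_K L+2R<(1+\varepsilon)\dim_K L. \qedhere
\]
\end{proof}

\end{document}
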